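\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\rho}{\varrho}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\ff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\re}{\rho_\ep}
\newcommand{\ue}{\bu_\ep}
\newcommand{\Oe}{\Omega_\ep}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
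\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Homogenization of the compressible Navier--Stokes equations\\ in perforated domains: the optimal Reynolds number\\ and small adiabatic exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Darcy's law and the porous medium equation from the isentropic Navier--Stokes system in a three-dimensional domain with obstacles of size and spacing $\ep$. The pressure is $a\rho^\gamma$ and the inertial terms carry a factor $\ep^\lambda$. Convergence was known for $\gamma>\frac95$ and $\lambda>1+\frac3\gamma$, with conservative forces if $\gamma<2$. For $\gamma>2$ we prove it for all $\lambda>1$, that is, whenever the Reynolds number of a pore tends to zero, and we show by an example that it fails for $0<\lambda\le1$. For $\lambda>1+\frac3\gamma$ we prove it for all $\gamma>\frac32$. Both convergence results allow vacuum, general data of bounded energy and arbitrary bounded forces. The main tool is a local estimate for the kinetic energy and the oscillation of the pressure on a few cells and a short time interval.
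\end{abstract}

\section{Introduction}

A viscous fluid moving through a fine array of obstacles is slowed down by friction, and on large scales it is expected to obey Darcy's law. For stationary incompressible flow this was proved by Tartar \cite{Tar}, and for more general geometries by Allaire \cite{All89}. The evolutionary incompressible problem was treated by Mikeli\'c \cite{Mik}. If the Reynolds number of a single pore is of order one, a nonlinear filtration law appears instead, see Maru\v si\'c-Paloka and Mikeli\'c \cite{MPM}.

For compressible fluids, and obstacles whose size is comparable to their distance $\ep$, the problem has two parameters: the adiabatic exponent $\gamma$, and the exponent $\lambda$ for which the pore Reynolds number equals $\ep^{\lambda-1}$. Masmoudi \cite{Mas} obtained the porous medium equation for $\lambda=4$ and $\gamma\ge3$. Feireisl, Novotn\'y and Takahashi \cite{FNT} included heat conduction. H\"ofer, Ne\v casov\'a and Oschmann \cite{HNO} proved rates of convergence towards regular limit solutions for $\gamma\ge2$ and $\lambda>\lambda_0(\gamma)$, where $\lambda_0(\gamma)>1$ approaches $1$ only as $\gamma\to\infty$. They identify $\lambda>1$ as the natural threshold, observe that a continuum description of the pores requires $\lambda\le2$, and point to the range $\frac32<\gamma<2$ as an open problem. Exponents $\gamma>\frac32$ had been reached in a combined low Mach number limit \cite{HKS}, where the limit is incompressible. Most recently, Gahn, Bhandari, Ne\v casov\'a and Neuss-Radu \cite{GBNN} established two-scale convergence for $\gamma>\frac95$ and $\lambda>1+\frac3\gamma$, the force being a gradient when $\gamma<2$.

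In this paper the theorem of \cite{GBNN} is improved in two directions. First, for every $\gamma>2$ the condition $\lambda>1+\frac3\gamma$ is replaced by $\lambda>1$, and this is shown to be optimal. Second, for $\lambda>1+\frac3\gamma$ the condition $\gamma>\frac95$ is replaced by $\gamma>\frac32$, which includes monatomic gases. In both cases the force is an arbitrary bounded field. The range $\frac32<\gamma\le2$, $1<\lambda\le1+\frac3\gamma$ is not settled here.

We begin with a bound for the mass flux. For $\gamma\le2$ it is obtained by testing the pressure with the square root of the mass of a cell. The loss $3/\gamma$ in the earlier condition on $\lambda$ reflects the possibility that a single cell contains a fixed share of the energy. To avoid this loss for $\gamma>2$, we divide space-time into small boxes and discard those with large dissipation, which have total measure $o(\ep)$. On the other boxes, as long as the pressure is moderate, we bound the kinetic energy and the squared oscillation of the pressure almost linearly by the local dissipation. The errors are then $o(\ep)$, which is what is needed to apply the chain rule to an averaged pressure. The outcome is a renormalized form of Darcy's law. It yields both the strong convergence of the density and the limit equation.

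Several ingredients come from the existence theory. Potential estimates for the pressure and the kinetic energy were developed for steady flows in \cite{FGS,PS,BN,PW1}, and Plotnikov and Weigant \cite{PW2} used estimates of this type for planar evolutionary flows. Improved momentum bounds also play a role in the recent existence results \cite{HPZ,LZ} below $\gamma=\frac32$, on which we do not rely. The test function and the commutator in Lemma \ref{lem:press} are variants of those of Lions \cite{Lio} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Combining spatial regularity of the pressure with time regularity of the density is the strategy of \cite{Mas,FNT,GBNN}.

\medskip\noindent{\bf Notations.}
We write $Y=(0,1)^3$, $\Omega_T=(0,T)\times\Omega$, and $q'$ for the exponent dual to $q$. Densities and velocities are extended by zero outside the fluid. Convolutions act in space only. By $[g]_q$ we denote the function which, on each cell $\ep(k+Y)$, $k\in\Z^3$, is equal to
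\[
\Big(\ep^{-3}\int_{\ep(k+Y)}|g|^q\,dx\Big)^{1/q}.
\]
The mean of a $Y$-periodic field $\bw$ is $\bar\bw$, and $\bw_\ep(x)=\bw(x/\ep)$. Constants $C$ never depend on $\ep$, which is assumed to be sufficiently small.

\medskip\noindent{\bf Paper organization.}
Section \ref{sec:model} contains the model and the results. The global and local a priori estimates are proved in Section \ref{sec:apriori}, and the compactness results in Section \ref{sec:compact}. We pass to the limit in Section \ref{sec:macro} and give the counterexample in Section \ref{sec:opt}. Appendix \ref{sec:app} collects some elementary tools.

\section{The microscopic model and the main results}\label{sec:model}

\subsection{Microscopic model}

Let $\Omega$ be a rectangular box with vertices in $\Z^3$ and edges parallel to the axes, as in \cite{GBNN}, or the torus $\mathbb T^3=\R^3/\Z^3$. Let $\ep^{-1}\in\mathbb N$. The obstacle $Y_s\Subset Y$ is a nonempty open set with Lipschitz boundary $\Gamma$, such that $Y_f=Y\setminus\overline{Y_s}$ is connected. Put
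\[
E=\R^3\setminus(\overline{Y_s}+\Z^3),\qquad \Oe=\Omega\cap\ep E .
\]
In $(0,T)\times\Oe$ we consider
\begin{subequations}\label{micro}
\begin{align}
\partial_t\re+\dv(\re\ue)&=0,\label{mass}\\
\ep^\lambda\big(\partial_t(\re\ue)+\dv(\re\ue\otimes\ue)\big)-\ep^2\dv\Ss(\nabla\ue)+\nabla p(\re)&=\re\ff,\label{mom}
\end{align}
\end{subequations}
with $\ue=0$ on $\partial\Oe$, $\re(0)=\rho_{\ep,0}$ and $(\re\ue)(0)=\mathbf m_{\ep,0}$. Here
\[
p(\rho)=a\rho^\gamma,\qquad \Ss(\nabla\bu)=\mu\big(\nabla\bu+\nabla\bu^\top-\tfrac23\dv\bu\,\mathbb I\big)+\eta\dv\bu\,\mathbb I,
\]
with $a,\mu>0$ and $\eta\ge0$. The data satisfy $\rho_{\ep,0}\ge0$, $\mathbf m_{\ep,0}=0$ on $\{\rho_{\ep,0}=0\}$, and
\begin{equation}\label{data}
\ff\in L^\infty(\Omega_T)^3,\qquad
\int_{\Oe}\Big(\rho_{\ep,0}^\gamma+\ep^\lambda\frac{|\mathbf m_{\ep,0}|^2}{\rho_{\ep,0}}\Big)dx\le C,\qquad
\rho_{\ep,0}\rightharpoonup|Y_f|\rho_{0,0}\ \text{ in }L^\gamma(\Omega).
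\end{equation}
The last condition always holds along a subsequence and only serves to define $\rho_{0,0}$.

\begin{definition}[Weak solutions]
A finite energy weak solution of \eqref{micro} is a pair
\[
0\le\re\in C^0([0,T],L^\gamma_{\rm weak}(\Oe)),\qquad \ue\in L^2((0,T),H^1_0(\Oe))^3,
\]
with $\re\ue\in C^0([0,T],L_{\rm weak}^{2\gamma/(\gamma+1)}(\Oe))^3$, which attains the initial values and has the following properties.
\begin{itemize}
\item Equation \eqref{mom} holds in $\mathcal D'((0,T)\times\Oe)$.
\item The zero extensions satisfy, in $\mathcal D'((0,T)\times\R^3)$, both \eqref{mass} and
\begin{equation}\label{renorm}
\partial_tb(\re)+\dv(b(\re)\ue)+(\re b'(\re)-b(\re))\dv\ue=0
\end{equation}
for all $b\in C^1([0,\infty))$ such that $b(\rho)$ and $\rho b'(\rho)$ are bounded.
\item For almost every $t$,
\begin{multline}\label{energy}
\int_{\Oe}\Big(\frac{\ep^\lambda}2\re|\ue|^2+\frac{p(\re)}{\gamma-1}\Big)(t)+\ep^2\int_0^t\!\!\int_{\Oe}\Ss(\nabla\ue):\nabla\ue\\
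\le\int_{\Oe}\Big(\ep^\lambda\frac{|\mathbf m_{\ep,0}|^2}{2\rho_{\ep,0}}+\frac{p(\rho_{\ep,0})}{\gamma-1}\Big)+\int_0^t\!\!\int_{\Oe}\re\ff\cdot\ue .
\end{multline}
\end{itemize}
\end{definition}

Such solutions exist for $\gamma>\frac32$, see \cite{FNP,NS}. Every weak solution in the sense of \cite{GBNN} belongs to this class.

\subsection{Main results}

Let $(\bq_i,\pi_i)\in H^1_{\rm per}(Y)^3\times L^2(Y_f)$ be the periodic weak solution of
\[
-\mu\Delta\bq_i+\nabla\pi_i=e_i,\quad\dv\bq_i=0\ \text{ in }Y_f,\qquad\bq_i=0\ \text{ in }Y_s,\qquad \int_{Y_f}\pi_i=0.
\]
The permeability tensor is defined by $Ke_i=\bar\bq_i$. It is symmetric and positive definite.

\begin{theorem}\label{thm:main}
Assume \eqref{data} and
\begin{equation}\label{range}
\gamma>2,\quad\lambda>1,\qquad\text{or}\qquad\tfrac32<\gamma\le2,\quad\lambda>1+\tfrac3\gamma .
\end{equation}
Let $(\re,\ue)$ be finite energy weak solutions of \eqref{micro}. Then there exist
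\[
\rho_0\in C^0([0,T],L^\gamma_{\rm weak}(\Omega))\cap L^{8\gamma/3}(\Omega_T)\quad\text{with}\quad p_0:=a\rho_0^\gamma\in L^2((0,T),H^1(\Omega)),
\]
$\bu_0\in L^2(\Omega_T,H^1_{\rm per}(Y))^3$ vanishing in $Y_s$, and $p_1\in L^2(\Omega_T\times Y_f)$, such that the following holds along a subsequence.
\begin{itemize}
\item[(i)] $\|\re-\rho_0\|_{L^q((0,T)\times\Oe)}\to0$ for all $q<\gamma$. Moreover, $\ue$ and $\ep\nabla\ue$ two-scale converge to $\bu_0$ and $\nabla_y\bu_0$, and $\re\ue\rightharpoonup\rho_0\bar\bu_0$ in $L^1(\Omega_T)^3$.
\item[(ii)] The pair $(\bu_0,p_1)$ is a $Y$-periodic solution of
\[
-\mu\Delta_y\bu_0+\nabla_yp_1=\rho_0\ff-\nabla p_0,\qquad\dv_y\bu_0=0\qquad\text{in }\{\rho_0>0\}\times Y_f .
\]
In particular, Darcy's law $\bar\bu_0=K(\rho_0\ff-\nabla p_0)$ holds on $\{\rho_0>0\}$.
\item[(iii)] The density is a weak solution of
\begin{equation}\label{pme}
|Y_f|\partial_t\rho_0+\dv\big(\rho_0K(\rho_0\ff-a\nabla\rho_0^\gamma)\big)=0\ \text{ in }\Omega_T,\qquad\rho_0(0)=\rho_{0,0},
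\end{equation}
with zero flux through $\partial\Omega$.
\end{itemize}
\end{theorem}

On the torus, for constant data, one obtains $\ep$-periodic weak solutions by solving \eqref{micro} on a single periodic cell. They show that the condition $\lambda>1$ cannot be relaxed.

\begin{theorem}\label{thm:opt}
Let $\Omega=\mathbb T^3$, $\gamma>2$ and $0<\lambda\le1$. Let $Y_s$ be a sufficiently small ball centered in $Y$, and let $\ff=e_3$, $\rho_{\ep,0}=1$, $\mathbf m_{\ep,0}=0$ in $\Oe$. If $(\re,\ue)$ are $\ep$-periodic finite energy weak solutions, then no subsequence satisfies both (i) and (ii) of Theorem \ref{thm:main}.
\end{theorem}

\begin{remark}
The range \eqref{range} strictly contains that of \cite{GBNN}, and the integrability exponent $\frac83\gamma$ of $\rho_0$ exceeds the exponent $\frac53\gamma-1$ stated there. The argument in \cite{GBNN} passes through a uniform bound for $p(\re)$ in some $L^q$ with $q>1$. We neither use nor claim such a bound.
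\end{remark}

\section{A priori estimates}\label{sec:apriori}

Condition \eqref{range} is assumed in Sections \ref{sec:apriori}--\ref{sec:macro}.

\subsection{Energy and mass flux}

\begin{proposition}\label{prop:energy}
There is $q>1$ such that
\begin{gather*}
\esssup_{(0,T)}\int_\Omega\big(\ep^\lambda\re|\ue|^2+\re^\gamma\big)dx+\|\ue\|_{L^2(\Omega_T)}+\ep\|\nabla\ue\|_{L^2(\Omega_T)}\le C,\\
\|\re\ue\|_{L^q(\Omega_T)}+\|[\re]_1\|_{L^2(\Omega_T)}\le C .
\end{gather*}
\end{proposition}

\begin{proof}
We omit the index $\ep$. Set $R=[\rho]_{4/3}$, $U=\ep[\nabla\bu]_2$ and
\[
\cE(t)=1+\esssup_{(0,t)}\int_\Omega\big(\ep^\lambda\rho|\bu|^2+\rho^\gamma\big)+\int_0^t\!\!\int_\Omega U^2 .
\]
This quantity is finite by \eqref{energy}. Since $\bu$ vanishes on the obstacles, $[\bu]_6\le CU$, and hence $[\rho\bu]_{12/11}\le CRU$. From \eqref{energy}, the inequality $\int\Ss(\nabla\bu):\nabla\bu\ge\mu\int|\nabla\bu|^2$ and Young's inequality we get
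\begin{equation}\label{ER}
\cE(t)\le C+C\int_0^t\!\!\int_\Omega R^2 .
\end{equation}
All assertions therefore follow once $R$ is bounded in $L^{q_0}(\Omega_T)$ for some $q_0>2$. If $\gamma>2$, then \eqref{ER} gives $\cE\le C+C\cE^{2/\gamma}$, and we can take $q_0=\gamma$. No condition on $\lambda$ is used in this case.

Let $\frac32<\gamma\le2$. Choose $\vartheta\in C_c^\infty((-1,2)^3)$ with $\vartheta=1$ on $Y$, and define
\[
M_k(t)=\ep^{-3}\int\rho(t,x)\,\vartheta^2\Big(\frac x\ep-k\Big)dx,\qquad g=(1+M_k)^{1/2}\ \text{ on }\ep(k+Y),\qquad J(t)=\int_0^t\!\!\int_\Omega p(\rho)g .
\]
For fixed $\ep$ the $M_k$ are Lipschitz continuous, so $J$ is continuous and $J(0)=0$. We have $R\le[\rho]_1^{1-\varsigma}[\rho]_\gamma^\varsigma$ whenever $\gamma'/4\le\varsigma\le1$. The choice $\varsigma=\gamma/(\gamma+\frac12)>\frac34>\gamma'/4$ and \eqref{ER} give
\begin{equation}\label{EJ}
\int_0^t\!\!\int_\Omega R^{\gamma+\frac12}\le CJ(t),\qquad\cE(t)\le C(1+J(t))^{\frac4{2\gamma+1}} .
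\end{equation}
Since $\gamma+\frac12>2$, it remains to bound $J$.

By \eqref{mass} and the Cauchy--Schwarz inequality,
\[
|M_k'|^2\le C\ep^{-2}M_k\,\ep^{-3}\int_{\ep(k+(-1,2)^3)}\rho|\bu|^2 .
\]
Together with the conservation of mass, this shows that at times up to $t$
\begin{equation}\label{gbounds}
\|g\|_{L^2(\Omega)}\le C,\qquad\|g\|_{L^{2\gamma}(\Omega)}\le C\cE^{\frac1{2\gamma}},\qquad\|\partial_tg\|_{L^2(\Omega)}\le C\ep^{-1}\|\sqrt\rho\,\bu\|_{L^2(\Omega)},
\end{equation}
where $\cE=\cE(t)$. Define $r\in[6,\infty)$ by $\frac1{r'}=\frac1\gamma+\frac13$. Since $[\rho]_\gamma\le\ep^{-3/\gamma}\cE^{1/\gamma}$,
\begin{equation}\label{kincrude}
\int_0^t\!\!\int_\Omega\rho|\bu|^2\le\int_0^t\!\!\int_\Omega[\rho|\bu|^2]_{r'}\le C\ep^{-3/\gamma}\cE^{1+\frac1\gamma}.
\end{equation}
Let $\bphi=\mathcal B_\ep g$ be the field from Lemma \ref{lem:bog}. As $2\gamma>3$,
\[
|\bphi|+\ep[\nabla\bphi]_r\le C\cE^{\frac1{2\gamma}},\qquad\|\partial_t\bphi\|_{L^6(\Omega)}\le C\ep^{-1}\|\sqrt\rho\,\bu\|_{L^2(\Omega)} .
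\]
The field $\bphi$ is a finite sum of products $F(t)\boldsymbol\Phi(x)$ with $F$ Lipschitz and $\boldsymbol\Phi\in W_0^{1,r}(\Oe)^3$. These are admissible in \eqref{mom}. Indeed, \eqref{mom} shows that the gradient of $\int_0^tFp(\rho)\,dt'$ lies in $W^{-1,r'}(\Oe)$, so this function lies in $L^{r'}(\Oe)$, and we may approximate $\boldsymbol\Phi$ by smooth fields.

Test \eqref{mom} with $\bphi$ on $(0,t)$. The pressure term is $J(t)+O(\cE)$ by \eqref{gbounds}. The viscous term, the force term and the terms at times $0$ and $t$ are bounded by $C\cE^{\frac12+\frac1{2\gamma}}\le C\cE$. For the two remaining terms we use \eqref{kincrude} and
\[
\int_\Omega\rho|\bu||\partial_t\bphi|\le\|\rho\|_{L^{3/2}}^{1/2}\|\sqrt\rho\,\bu\|_{L^2}\|\partial_t\bphi\|_{L^6}
\]
to obtain
\[
\ep^\lambda\int_0^t\!\!\int_\Omega\big(\rho|\bu||\partial_t\bphi|+\rho|\bu|^2|\nabla\bphi|\big)\le C\ep^{\lambda-1-\frac3\gamma}\cE^{1+\frac3{2\gamma}} .
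\]
With \eqref{EJ} we arrive at
\[
1+J(t)\le C_1(1+J(t))^{\frac4{2\gamma+1}}+C_1\ep^{\lambda-1-\frac3\gamma}(1+J(t))^2 .
\]
Since $\frac4{2\gamma+1}<1$, there is $A>1$ with $A>2C_1A^{4/(2\gamma+1)}$. For small $\ep$ the function $1+J$ cannot take the value $A$. By continuity it stays below $A$.
\end{proof}

\subsection{Local estimates}\label{sec:local}

By \eqref{range} we can fix $\beta\in(1,\frac32]$ such that $\beta\le\lambda$ if $\gamma>2$, and $\beta\le\lambda-\frac3\gamma$ if $\gamma\le2$. Set
\[
\sigma=\tfrac12(\beta-1),\qquad\tau_\ep=\ep^{1+\beta/2},\qquad\alpha=\ep^{\lambda-\beta}\le1,\qquad\nu=\ep^{1-\beta/2}\le1 .
\]
The sets $\tau_\ep(n+(0,1))\times\ep(k+Y)$, with $n\in\Z$ and $k\in\Z^3$, are called \emph{boxes}. Around a box we use the coordinates
\[
(t,x)=(\tau_\ep(n+s),\ep(k+y)),\qquad s\in(-2,2),\quad y\in B:=(-3,4)^3 .
\]
In this subsection we fix a box for which all these points lie in $\Omega_T$. The constants do not depend on the box. As functions of $(s,y)$, the quantities $\rho=\re$, $\bv=\ep^{\beta/2}\ue$ and $p=p(\re)$ satisfy \eqref{mass} and \eqref{renorm} in unchanged form, and
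\begin{equation}\label{locmom}
\alpha\big(\partial_s(\rho\bv)+\dv(\rho\bv\otimes\bv)\big)+\nabla p=\nu\dv\Ss(\nabla\bv)+\ep\rho\ff\qquad\text{in }Q:=(-2,2)\times(B\cap E).
\end{equation}
A \emph{cylinder} is a set $Z=I\times O\Subset Q$, where $I$ is an open interval and $O$ is a connected open Lipschitz set. Since $B\cap E$ is connected, every compact subset of $Q$ lies in a cylinder. Define
\[
V=|\bv|+|\nabla\bv|,\qquad D=\ep^\beta+\int_{-2}^2\!\int_BV^2,\qquad\kappa(Z)=1+\int_Z\big(p+\alpha\rho|\bv|^2\big).
\]
Proposition \ref{prop:energy} gives the crude bounds
\begin{equation}\label{crude}
\|\rho(s)\|_{L^\gamma(B)}\le C\ep^{-3/\gamma},\qquad\kappa(Z)\le C\ep^{-3}.
\end{equation}
For $g\ge0$ and $y\in B$ let
\[
\cI g(y)=\int_B\frac{\log(40/|y-y'|)}{|y-y'|^2}\,g(y')\,dy' .
\]
The logarithm is at least $1$. Integrating along rays from $y$, we find for $w\in H^1(B)$ and almost every $y\in B$
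\begin{equation}\label{pointwise}
\|g\|_{L^1(B)}\le C\cI g(y),\qquad|w(y)|+\int_B\frac{|w(y)-w(y')|}{|y-y'|^3}\,dy'\le C\cI(|w|+|\nabla w|)(y).
\end{equation}

The first lemma is essentially a bound for the momentum in $L^2(H^{-1})$. For $\gamma>2$ it replaces the loss $\ep^{-3/\gamma}$ by an arbitrarily small power.

\begin{lemma}\label{lem:mom}
Let $Z\Subset Z'$ be cylinders, $\delta\in(0,1)$ and $D\le1$. For all nonnegative $g\in L^2((-2,2)\times B)$,
\[
\int_Z\alpha\rho|\bv|\,\cI g\le C\ep^{-\delta}\kappa(Z')D^{1/2}\|g\|_{L^2}.
\]
In particular, by \eqref{pointwise}, $\int_Z\alpha\rho|\bv|^2\le C\ep^{-\delta}\kappa(Z')D$.
\end{lemma}

\begin{proof}
\emph{Step 1: small distances.} Let $\cI_\ell$ be the part of $\cI$ where $|y-y'|<\ell$. Put $\gamma_1=\min\{\gamma,2\}$ and $\frac1q=\frac43-\frac1{\gamma_1}$. Then $1<q<\frac32$, so the kernel of $\cI_\ell$ has $L^q$ norm at most $C\ell^c$ for some $c>0$. We apply H\"older's inequality with $\rho\in L^{\gamma_1}$ and $\bv\in L^6$, and Young's convolution inequality. With \eqref{crude} this yields
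\begin{equation}\label{near}
\int_{-2}^2\!\int_B\alpha\rho|\bv|\,\cI_\ell g\le C\alpha\ep^{-3/\gamma}\ell^cD^{1/2}\|g\|_{L^2}.
\end{equation}
If $\gamma\le2$, then $\alpha\ep^{-3/\gamma}\le1$, and the choice $\ell=\operatorname{diam}B$ finishes the proof. From now on let $\gamma>2$. Fix $n_0\ge1$ such that $\ell=\ep^{n_0}$ satisfies $\ell^c\le\ep^{3/\gamma}$. Set $G(y)=(\ell^2+|y|^2)^{-1/2}$ and $\kappa=\kappa(Z')$.

\emph{Step 2: potentials of time averages.} Choose $\xi,\xi_1\in C_c^\infty(Z')$ with values in $[0,1]$, such that $\xi=1$ on $Z$ and $\xi_1=1$ on $\supp\xi$. Put
\[
P(y)=\int\xi_1(1+p)\,ds,\qquad e(y)=\int\xi\alpha\rho|\bv|^2ds .
\]
For $y_0\in B$, $d\in(0,1]$ and $\varsigma\in[0,1]$, let $\Lambda=(d^2+|y-y_0|^2)^{1/2}$ and $\Psi=\Lambda^{1+\varsigma}$. Then
\[
\nabla^2\Psi\ge\varsigma\Lambda^{\varsigma-1}\mathbb I,\qquad\Delta\Psi\ge2\Lambda^{\varsigma-1},\qquad\|\nabla\Psi\|_{L^\infty(B)}+\|\nabla^2\Psi\|_{L^2(B)}\le C .
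\]
Test \eqref{locmom} with $\xi_1\nabla\Psi$. The viscous term is at most $CD^{1/2}$. The force term and the other terms containing derivatives of $\xi_1$ are at most $C\kappa$, because $\rho+\alpha\rho|\bv|\le C(1+p+\alpha\rho|\bv|^2)$. Hence
\[
\iint\xi_1\big(p+\varsigma\alpha\rho|\bv|^2\big)\Lambda^{\varsigma-1}\le C\kappa .
\]
We use this once with $\varsigma=0$ and $d\to0$, and once with $\varsigma=\delta/n_0$ and $d=\ell$. Since $G\le\ell^{-\varsigma}G^{1-\varsigma}$, we get
\begin{equation}\label{potentials}
\sup_B\,|\cdot|^{-1}*P\le C\kappa,\qquad\sup_B\,G*e\le C\ep^{-\delta}\kappa .
\end{equation}

\emph{Step 3: large distances.} Let $m=\xi\alpha\rho|\bv|$ and $X^2=\iint m\,(G*m)\,dy\,ds$. This is finite because $G$ is bounded. For $|y-y'|\ge\ell$ the kernel of $\cI$ is at most $C|\log\ep|\,G^2(y-y')$. Thus \eqref{near} and Lemma \ref{lem:pot}(ii) give
\begin{equation}\label{mI}
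\iint m\,\cI g\le C\big(D^{1/2}+|\log\ep|X\big)\|g\|_{L^2}.
\end{equation}
Taking $g=V$, we obtain in particular
\begin{equation}\label{eX}
\|e\|_{L^1}\le C\big(D+|\log\ep|XD^{1/2}\big).
\end{equation}
On the other hand, Lemma \ref{lem:pot}(i) and $\alpha\le1$ imply
\[
X^2\le\iint\xi\alpha\rho|\bv|^2\;G*(\xi\rho)\le\int_Be(y)\,\sup_s\big(G*(\xi\rho)\big)(s,y)\,dy .
\]
To estimate the supremum, convolve the equation
\[
\partial_s(\xi\rho)+\dv(\xi\rho\bv)=\rho(\partial_s\xi+\bv\cdot\nabla\xi)
\]
with $G$ and integrate in time from $s=-2$, where $\xi\rho=0$. On $B-B$ we have $G+|\nabla G|\le CG^2$. Since $\gamma>2$, we also have $\rho^2\le C(1+p)$. Hence $\int\xi_1\rho|\bv|\,ds\le CP^{1/2}W$, where $W^2=\int_{-2}^2|\bv|^2ds$. It follows that
\[
\sup_s\,G*(\xi\rho)\le C\,G*P+C\,G^2*(P^{1/2}W)\qquad\text{on }B .
\]
By \eqref{potentials} and Lemma \ref{lem:pot}(ii), (iii),
\[
\|G^2*e\|_{L^2}^2\le C\ep^{-\delta}\kappa\|e\|_{L^1},\qquad\int_BPW^2=\int_{-2}^2\!\int_BP|\bv|^2\le C\kappa D .
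\]
Consequently
\[
X^2\le C\kappa\|e\|_{L^1}+C\|G^2*e\|_{L^2}\|P^{1/2}W\|_{L^2}\le C\ep^{-\delta}\kappa\big(\|e\|_{L^1}+D\big).
\]
Inserting \eqref{eX} gives $X\le C\ep^{-\delta}|\log\ep|\,\kappa D^{1/2}$. As $\delta$ is arbitrary, the lemma follows from \eqref{mI}.
\end{proof}

We measure oscillations of the pressure with the even convex function $\Phi(z)=z^2/(1+|z|)$. It satisfies
\begin{equation}\label{Phi}
\min\{1,z^2\}\le2\Phi(z),\qquad\Phi(z+z')\le2\Phi(z)+2|z'|^2,\qquad|zz'|\le2(1+|z'|)\Phi(z)+|z'|^2 .
\end{equation}

\begin{lemma}\label{lem:press}
Let $Z=I\times O\Subset Z'=I'\times O'$ be cylinders, $\delta\in(0,1)$ and $D\le1$. Fix $\chi\in C_c^\infty(I')$ and $\xi\in C_c^\infty(O')$ with values in $[0,1]$, equal to $1$ on $I$ and on $O$, respectively. Define
\[
\bar p=\frac{\iint\chi^2\xi p}{\iint\chi^2\xi},\qquad z=\frac{p-\bar p}{1+\bar p},\qquad\Theta=\iint\chi^2\xi\,\Phi(z).
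\]
Then $\Theta\le C$ and
\[
(1+\bar p)\,\Theta\le C\ep^{-\delta}\kappa(Z')\big(D+D^{1/2}\Theta^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The definition of $\bar p$ gives $1+\bar p\le C\kappa(Z')$ and $\iint\chi^2\xi|z|\le C$. Hence $\Theta\le C$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{zL1}
\iint\chi^2\xi|z|\le C\Theta^{1/2}.
\end{equation}
Regard $b=z/(1+|z|)$ as a function of $\rho$. It is of class $C^1$, with $|b|\le1$ and $|\rho b'|\le\gamma$, whatever the value of $\bar p$. By \eqref{renorm}, the function $g=\xi b(\rho)$ satisfies
\begin{equation}\label{geq}
\partial_sg+\dv(g\bv)=g_1,\qquad|g_1|\le CV,\qquad g^2\le zg=\xi\Phi(z).
\end{equation}

Choose a cylinder $I_1\times O_1\Subset Z'$ containing $\supp(\chi\xi)$. Let $j$ be a radial mollifier whose radius is less than the distance from $\supp\xi$ to $\partial O_1$. The kernel
\[
\mathbf k(y)=\frac y{4\pi|y|^3}\int_{|y'|>|y|}j(y')\,dy'
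\]
is a compactly supported gradient with $\dv\mathbf k=\delta_0-j$, $|\mathbf k|\le C|y|^{-2}$ and $|\nabla\mathbf k|\le C|y|^{-3}$. Let $\hat\xi=\xi/\int\xi$ and $\langle g\rangle=\int g\,dy$. With the Bogovskii operator of $O_1$, put
\[
\mathbf c=\mathcal B_{O_1}\big(j*g-\hat\xi\langle g\rangle\big),\qquad\mathbf a=\mathbf k*g+\mathbf c .
\]
Then $\mathbf a$ is supported in $\overline{O_1}$ and $\dv\mathbf a=g-\hat\xi\langle g\rangle$. Using \eqref{geq} and the smoothness of $j$, we have
\[
|\mathbf a|+|\nabla\mathbf c|\le C,\qquad\|\mathbf a\|_{H^1}\le C\|g\|_{L^2},\qquad|\partial_s\mathbf c|+|\partial_s\langle g\rangle|\le C\|V\|_{L^1(B)} .
\]
Moreover,
\[
(\partial_s+\bv\cdot\nabla)(\mathbf k*g)(y)=\int g(y')\big((\bv(y)-\bv(y'))\cdot\nabla\big)\mathbf k(y-y')\,dy'+\mathbf k*g_1(y).
\]
By \eqref{pointwise}, the field $\bphi=\chi^2\mathbf a$ therefore satisfies
\begin{equation}\label{material}
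|(\partial_s+\bv\cdot\nabla)\bphi|\le C\cI\big(V+\chi|\mathbf a|+\chi|\nabla\mathbf a|\big),\qquad\|\chi\mathbf a\|_{L^2(H^1)}\le C\Theta^{1/2}.
\end{equation}

We test \eqref{locmom} with $\bphi$. Strictly speaking, the last computation and the estimates below are carried out for spatial mollifications of $\bphi$. The mollified kernels are smooth and obey the same bounds as $\mathbf k$, uniformly in the mollification parameter, and the pressure term converges by dominated convergence. Since $\int\dv\bphi\,dy=0$, we obtain
\[
(1+\bar p)\Theta=(1+\bar p)\iint\chi^2\hat\xi z\langle g\rangle-\iint\alpha\rho\bv\cdot(\partial_s+\bv\cdot\nabla)\bphi+\nu\iint\Ss(\nabla\bv):\nabla\bphi-\ep\iint\rho\ff\cdot\bphi .
\]
The oscillation of $\langle g\rangle$ in time is at most $CD^{1/2}$, and $\iint\chi^2\hat\xi z=0$. By \eqref{zL1}, the first term on the right is thus at most $C\kappa(Z')D^{1/2}\Theta^{1/2}$. The second term has the required bound by \eqref{material} and Lemma \ref{lem:mom}, applied on a cylinder between $I_1\times O_1$ and $Z'$. The third is at most $CD^{1/2}\Theta^{1/2}$. Finally, $\|\bphi\|_{L^3}\le C\Theta^{1/3}$, and $\ep\le D^{2/3}$ because $\beta\le\frac32$. So the last term is at most
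\[
C\ep\|\rho\|_{L^{3/2}(Z')}\|\bphi\|_{L^3}\le C\kappa(Z')D^{2/3}\Theta^{1/3}\le C\kappa(Z')\big(D+D^{1/2}\Theta^{1/2}\big).\qedhere
\]
\end{proof}

Both lemmas are linear in $\kappa(Z')$. When $D$ is small, this factor can therefore be removed by iteration.

\begin{proposition}\label{prop:local}
Let $Z=(0,1)\times O$ be a cylinder and $c_0>0$. If
\[
D\le\ep^\sigma\qquad\text{and}\qquad\int_Z\frac1{1+p}\ge c_0,
\]
then there is a number $\bar p\in[0,C]$ such that
\[
\int_Z\big(\Phi(p-\bar p)+\alpha\rho|\bv|^2\big)+\int_0^1\Big(\int_O\alpha\rho|\bv|\,dy\Big)^2ds\le C\ep^{-\sigma}D .
\]
\end{proposition}

\begin{proof}
Let $Z\subset Z_1\Subset Z_2$ be cylinders, and let $\bar p,z,\Theta$ be given by Lemma \ref{lem:press} for the pair $Z_1,Z_2$. Where $|z|\le\frac12$ we have $1+p=(1+\bar p)(1+z)\ge\frac12(1+\bar p)$. Elsewhere $\Phi(z)\ge\frac16$. Hence $c_0\le2|Z|/(1+\bar p)+6\Theta$, which means that
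\[
1+\bar p\le C+C(1+\bar p)\Theta .
\]
Also $\int_{Z_1}p\le C\bar p$. Lemmas \ref{lem:mom} and \ref{lem:press} with $\delta=\sigma/4$, together with $\Theta\le C$, give
\[
\kappa(Z_1)\le C+C\ep^{-\sigma/4}D^{1/2}\kappa(Z_2)\le C+C\ep^{\sigma/4}\kappa(Z_2).
\]
Apply this along a fixed chain $Z\Subset Z_1\Subset\dots\Subset Z_{n+1}$ with $n\ge12/\sigma$. By \eqref{crude},
\[
\kappa(Z_1)\le C+C\ep^{n\sigma/4}\ep^{-3}\le C .
\]

Now apply both lemmas to the pair $Z,Z_1$ with $\delta=\sigma/2$. For the new $\bar p$ and $\Theta$ we get $\bar p\le C$ and $\Theta\le C\ep^{-\sigma}D$. Since $\Phi(p-\bar p)\le(1+\bar p)^2\Phi(z)$, this bounds the pressure term. The kinetic energy is bounded directly by Lemma \ref{lem:mom}. For the last term, use that lemma with the $y$-independent function $g=\one_{(0,1)}(s)\int_O\alpha\rho|\bv|\,dy$, which satisfies $g\le C\cI g$.
\end{proof}

\subsection{The averaged pressure}

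Fix a smooth periodic function $\omega\ge0$ with mean $1$ and support in $E$. Fix also $0\le\theta\in C_c^\infty((-1,1)^3)$ with $\sum_{k\in\Z^3}\theta(\cdot-k)=1$. We define the averaged pressure $\Pi_\ep\ge0$ as a harmonic mean:
\[
\frac1{1+\Pi_\ep(t,x)}=N_\ep(t,x):=\ep^{-3}\int\theta\Big(\frac{x-x'}\ep\Big)\,\omega\Big(\frac{x'}\ep\Big)\frac{dx'}{1+p(\re(t,x'))} .
\]
For every $x$ the weight has total mass $1$. Jensen's inequality therefore gives
\begin{equation}\label{PiL1}
\|\Pi_\ep\|_{L^\infty((0,T),L^1(\Omega))}\le C .
\end{equation}
In the coordinates of any box, the definition and \eqref{renorm} give
\begin{equation}\label{Nder}
|\nabla_yN_\ep|\le C,\qquad|\partial_sN_\ep|\le C\|V(s)\|_{L^1(B)}\qquad\text{for }y\in[-1,2]^3 .
\end{equation}

Let $\cU\Subset\Omega_T$ be open, and consider only the boxes meeting $\cU$. Their neighborhoods have bounded overlap, so Proposition \ref{prop:energy} implies
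\begin{equation}\label{sumD}
\sum_{\text{boxes}}\tau_\ep\ep^3D\le C\ep^\beta=C\ep^{1+2\sigma}.
\end{equation}
A box is \emph{bad} if $D>\ep^\sigma$. By \eqref{sumD}, the bad boxes have total measure at most $C\ep^{1+\sigma}$. For $L\ge1$, let $\mathcal G_\ep^L$ be the union of those boxes which are not bad and for which $\Pi_\ep\le L$ at some point $(s,y)\in[0,1]\times[-1,2]^3$. For a function $\psi(t,x)$ we write
\[
\psi^\sharp(t,x)=\esssup_{|x'-x|_\infty\le\ep}\big(\ep|\nabla\psi|+\tau_\ep|\partial_t\psi|\big)(t,x').
\]
A family $\psi_\ep$ is called \emph{slowly varying} on $\cU$ if
\[
|\psi_\ep|+\ep|\nabla\psi_\ep|\le C,\qquad\int_{\cU}(\psi_\ep^\sharp)^2=o(\ep).
\]
Products of such families are slowly varying, and so is any fixed function in $C_c^\infty(\Omega_T)$.

\begin{corollary}\label{cor:global}
Let $A\subset E$ be a periodic set which is closed in $\R^3$, and let $L\ge1$. Then
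\begin{equation}\label{global}
\int_{\mathcal G_\ep^L}\Big\{\one_{\ep A}\Big(\one_{\{\Pi_\ep\le L\}}\Phi\big(p(\re)-\Pi_\ep\big)+\ep^\lambda\re|\ue|^2\Big)+\ep^{2\lambda-\beta}[\one_{\ep A}\re\ue]_1^2+(N_\ep^\sharp)^2\Big\}\le C\ep^{1+\sigma}.
\end{equation}
If $F\in C^\infty([0,\infty))$ is constant on $[L,\infty)$, then $F(\Pi_\ep)$ is slowly varying on $\cU$.
\end{corollary}

\begin{proof}
Choose a cylinder $Z=(0,1)\times O$ with $O\supset[-2,3]^3\cap(A\cup\supp\omega)$, and consider a box in $\mathcal G_\ep^L$. By \eqref{Nder} and $D\le\ep^\sigma$, there is $y_0\in[-1,2]^3$ with $N_\ep(s,y_0)\ge1/(2+2L)$ for all $s\in[0,1]$. Hence Proposition \ref{prop:local} applies, with $c_0$ depending only on $L$ and $\omega$. Since the weight in $N_\ep$ has mass $1$, \eqref{Phi} gives for $y\in[-1,2]^3$
\[
\Big|N_\ep-\frac1{1+\bar p}\Big|^2+|\nabla_yN_\ep|^2\le C\int_O\min\{1,|p-\bar p|^2\}\,dy'\le C\int_O\Phi(p-\bar p)\,dy' .
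\]
Where $\Pi_\ep\le L$, the same bound holds for $|\Pi_\ep-\bar p|^2$, because $\bar p\le C$. By Proposition \ref{prop:local}, \eqref{Phi} and \eqref{Nder}, the mean over the box of the integrand in \eqref{global} is at most $C\ep^{-\sigma}D$. Now sum over the boxes and use \eqref{sumD}.

The function $F(\Pi_\ep)$ is a bounded Lipschitz function of $N_\ep$, so $F(\Pi_\ep)^\sharp\le CN_\ep^\sharp$. Furthermore, $F(\Pi_\ep)^\sharp$ vanishes on every box that is neither bad nor in $\mathcal G_\ep^L$. On a bad box the mean of $(N_\ep^\sharp)^2$ is at most $C(1+D)$ by \eqref{Nder}. Altogether, $\int_{\cU}(F(\Pi_\ep)^\sharp)^2\le C\ep^{1+\sigma}$.
\end{proof}

\section{Compactness results}\label{sec:compact}

\subsection{Weak two-scale compactness}

A bounded sequence $g_\ep$ in $L^2(\Omega_T)$ two-scale converges to $g_0\in L^2(\Omega_T\times Y)$ if
\[
\int_{\Omega_T}g_\ep(t,x)\,\varphi\Big(t,x,\frac x\ep\Big)\to\int_{\Omega_T}\int_Yg_0\,\varphi\qquad\text{for all }\varphi\in L^2(\Omega_T,C^0_{\rm per}(Y)).
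\]
If $g_\ep$ and $\ep\nabla g_\ep$ are bounded in $L^2(\Omega_T)$, then along a subsequence they two-scale converge to $g_0$ and $\nabla_yg_0$ for some $g_0\in L^2(\Omega_T,H^1_{\rm per}(Y))$, see \cite{Ngu,All92}. Applied to $\ue$, this defines $\bu_0$, which vanishes in $Y_s$.

By Proposition \ref{prop:energy} and \eqref{mass}, the functions $t\mapsto\int_\Omega\re\varphi\,dx$ are equicontinuous for each smooth $\varphi$. The Arzel\`a--Ascoli theorem yields a further subsequence and a function $\rho_0\ge0$ with
\begin{equation}\label{Cw}
\re\to|Y_f|\rho_0\qquad\text{in }C^0([0,T],L^\gamma_{\rm weak}(\Omega)).
\end{equation}
The cell averages $[\re]_1$ have the same weak limit, so $\rho_0\in L^2(\Omega_T)$.

\subsection{A renormalized Darcy law}

Let $\mathcal W$ be the space of smooth, periodic, divergence-free fields with support in $E$.

\begin{proposition}\label{prop:darcy}
Let $\bw\in\mathcal W$, $h\in C_c^\infty([0,\infty))$ and $H(z)=\int_0^zh$. Let $\psi_\ep$ be slowly varying on $\cU$ and supported in a fixed compact subset of $\cU$. Then
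\begin{equation}\label{darcy}
\int_{\Omega_T}H(\Pi_\ep)\,\bar\bw\cdot\nabla\psi_\ep=\int_{\Omega_T}h(\Pi_\ep)\psi_\ep\Big(\Ss(\ep\nabla\ue):\ep\nabla\bw_\ep-\re\ff\cdot\bw_\ep\Big)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Choose $L$ with $\supp h\subset[0,L)$, and let $A=\supp\bw$. Let $\zeta_\ep$ be the minimum of $1$ and the distance to the bad boxes, measured in the variables $(t/\tau_\ep,x/\ep)$. Then $\zeta_\ep^\sharp\le C$. Outside a set of measure $C\ep^{1+\sigma}$ we have $\zeta_\ep=1$ and $\zeta_\ep^\sharp=0$. Hence
\[
\Psi_\ep=\zeta_\ep\psi_\ep h(\Pi_\ep)
\]
is slowly varying. This function and its first derivatives vanish almost everywhere outside $\mathcal G_\ep^L\cap\{\Pi_\ep\le L\}$. We test \eqref{mom} with $\Psi_\ep\bw_\ep$. This field has compact support in $(0,T)\times\Oe$, a bounded gradient and a time derivative in $L^2(L^\infty)$, so it is admissible by mollification.

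By \eqref{global}, the two inertial terms are bounded by
\[
\frac C\ep\int_{\mathcal G_\ep^L}\Big(\ep^{\lambda-\beta/2}[\one_{\ep A}\re\ue]_1\Psi_\ep^\sharp+\one_{\ep A}\ep^\lambda\re|\ue|^2\Big)\le\frac C\ep\Big(\ep^{\frac{1+\sigma}2}\ep^{\frac12}+\ep^{1+\sigma}\Big)\to0 .
\]
Since $\ep\nabla\Psi_\ep\to0$ in $L^2$ and $|\{\zeta_\ep\ne1\}|\to0$, the viscous term and the force term produce the right-hand side of \eqref{darcy}.

It remains to treat the pressure term $\int p(\re)\bw_\ep\cdot\nabla\Psi_\ep$. The last inequality in \eqref{Phi}, with $z'=\ep|\nabla\Psi_\ep|\le C$, and \eqref{global} give
\[
\int_{\Omega_T}|p(\re)-\Pi_\ep|\,|\bw_\ep|\,|\nabla\Psi_\ep|\le\frac C\ep\big(\ep^{1+\sigma}+o(\ep)\big)\to0 .
\]
So we may replace $p(\re)$ by $\Pi_\ep$. By the chain rule,
\[
\Pi_\ep\nabla\Psi_\ep=\nabla\Big(\zeta_\ep\psi_\ep\big(\Pi_\ep h(\Pi_\ep)-H(\Pi_\ep)\big)\Big)+H(\Pi_\ep)\nabla(\zeta_\ep\psi_\ep).
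\]
The first term does not contribute, because $\dv\bw_\ep=0$. In the second we may drop $\zeta_\ep$, at a cost of $C\ep^{-1}|\{\zeta_\ep\ne1\}|\le C\ep^\sigma$. Finally, write $\bw-\bar\bw=\curl\mathbf A$ with $\mathbf A$ smooth and periodic. Then
\[
\int_{\Omega_T}H(\Pi_\ep)(\bw_\ep-\bar\bw)\cdot\nabla\psi_\ep=\ep\int_{\Omega_T}\mathbf A_\ep\cdot\big(\nabla H(\Pi_\ep)\times\nabla\psi_\ep\big).
\]
This tends to zero, since both $H(\Pi_\ep)$ and $\psi_\ep$ are slowly varying.
\end{proof}

\subsection{Strong convergence of the density}

\begin{proposition}\label{prop:strong}
We have $\re-\one_{\Oe}\rho_0\to0$ in $L^q(\Omega_T)$ for all $q<\gamma$, and $\Pi_\ep\to p_0=a\rho_0^\gamma$ in measure.
\end{proposition}

\begin{proof}
By \eqref{PiL1}, $r_\ep=(\Pi_\ep/a)^{1/\gamma}$ is bounded in $L^\gamma(\Omega_T)$. Fix a compact set $\mathcal K\subset\cU\Subset\Omega_T$.

\emph{Step 1: comparison of $\re$ and $r_\ep$.} Consider the part of $\cU\cap\{x\in\ep A\}\cap\{\Pi_\ep\le L\}$ outside the bad boxes. By \eqref{global}, the integral of $\Phi(p(\re)-\Pi_\ep)$ over this set tends to zero. The rest of $\cU\cap\{x\in\Oe\}$ has measure at most $C(|Y_f\setminus A|+L^{-1}+\ep^{1+\sigma})$, with $C$ independent of $A$ and $L$. Since $A$ and $L$ are arbitrary, $\one_{\Oe}(p(\re)-\Pi_\ep)\to0$ in measure on $\cU$. The H\"older continuity of $z^{1/\gamma}$ and the $L^\gamma$ bounds give
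\begin{equation}\label{rhor}
\re-\one_{\Oe}r_\ep\to0\qquad\text{in }L^1(\cU).
\end{equation}

\emph{Step 2: translations in space.} Take $0\le\varphi\in C_c^\infty(\cU)$ with $\varphi=1$ on $\mathcal K$, and $h\in C_c^\infty([0,\infty))$ with $h=1$ on $[0,L]$. For a small fixed vector $\mathbf e$ put
\[
d_\ep(t,x)=H(\Pi_\ep(t,x+\mathbf e))-H(\Pi_\ep(t,x)),\qquad\psi_\ep(t,x)=\int_0^1(\varphi d_\ep)(t,x-\varsigma\mathbf e)\,d\varsigma .
\]
The operation $\sharp$ is subadditive and commutes with translations. Hence $\psi_\ep$ is slowly varying by Corollary \ref{cor:global}. Also $\mathbf e\cdot\nabla\psi_\ep(t,x)=(\varphi d_\ep)(t,x)-(\varphi d_\ep)(t,x-\mathbf e)$.

Use \eqref{darcy} with the field $\bw$ of Lemma \ref{lem:W}, for which $\bar\bw=\mathbf e$ and $\|\bw\|_{C^1}\le C|\mathbf e|$. The left-hand side equals $-\int\varphi d_\ep^2$. Thus
\[
\limsup_{\ep\to0}\int_{\mathcal K}d_\ep^2\le C_L|\mathbf e| .
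\]
Outside a set of measure $C/L$, both $\Pi_\ep$ and its translate are at most $L$, and there $|r_\ep(\cdot,\cdot+\mathbf e)-r_\ep|\le C|d_\ep|^{1/\gamma}$. Therefore
\[
\mathfrak m(\mathbf e):=\limsup_{\ep\to0}\|r_\ep(\cdot,\cdot+\mathbf e)-r_\ep\|_{L^1(\mathcal K)}\le C_L|\mathbf e|^{\frac1{2\gamma}}+CL^{-1/\gamma'} .
\]
It follows that $\mathfrak m(\mathbf e)\to0$ as $\mathbf e\to0$.

\emph{Step 3: conclusion.} Let $j_\delta$ be a spatial mollifier of small radius $\delta$. By \eqref{Cw}, $j_\delta*\re\to|Y_f|\,j_\delta*\rho_0$ pointwise and boundedly on $\mathcal K$. By \eqref{rhor}, $j_\delta*(\one_{\Oe}r_\ep)$ has the same limit in $L^1(\mathcal K)$. On the other hand, $j_\delta*\one_{\Oe}\to|Y_f|$ uniformly on $\mathcal K$, and Fatou's lemma gives
\[
\limsup_{\ep\to0}\big\|j_\delta*(\one_{\Oe}r_\ep)-r_\ep\,(j_\delta*\one_{\Oe})\big\|_{L^1(\mathcal K)}\le\sup_{|\mathbf e|\le\delta}\mathfrak m(\mathbf e).
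\]
Letting $\delta\to0$, we obtain $r_\ep\to\rho_0$ in $L^1(\mathcal K)$. Since $\mathcal K$ is arbitrary, both claims follow from \eqref{rhor} and the $L^\gamma$ bounds.
\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first identify the mass flux. By Proposition \ref{prop:strong} and the $L^2$ bound for $\ue$, the product $(\re-\rho_0)\ue$ tends to zero in measure. It is equi-integrable, because $\re\ue$ is bounded in some $L^q$ with $q>1$, and $\rho_0$ is a fixed function in $L^2(\Omega_T)$. Vitali's theorem gives
\begin{equation}\label{flux}
\re\ue-\rho_0\ue\to0\qquad\text{in }L^1(\Omega_T)^3 .
\end{equation}
This completes the proof of (i).

Next, test \eqref{mass} with $\ep\psi(t,x)\varphi(x/\ep)$, where $\psi\in C_c^\infty(\Omega_T)$ and $\varphi$ is smooth and periodic. By \eqref{flux}, the limit is $\rho_0\dv_y\bu_0=0$. Testing instead with $\psi\in C_c^\infty([0,T)\times\overline\Omega)$ gives
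\begin{equation}\label{limmass}
\int_{\Omega_T}\big(|Y_f|\rho_0\partial_t\psi+\rho_0\bar\bu_0\cdot\nabla\psi\big)=-|Y_f|\int_\Omega\rho_{0,0}\,\psi(0)\,dx .
\end{equation}

Now take a fixed $\psi\in C_c^\infty(\Omega_T)$ in \eqref{darcy}. The bounded functions $h(\Pi_\ep)$ and $H(\Pi_\ep)$ converge in measure. For periodic divergence-free $\bw$ we have $\int_Y\Ss(\nabla_y\bu_0):\nabla\bw=\mu\int_Y\nabla_y\bu_0:\nabla\bw$. Hence
\[
\int_{\Omega_T}H(p_0)\,\bar\bw\cdot\nabla\psi=\int_{\Omega_T}h(p_0)\psi\Big(\mu\int_Y\nabla_y\bu_0:\nabla\bw\,dy-\rho_0\ff\cdot\bar\bw\Big).
\]
Let $h\to1$ pointwise with $0\le h\le1$. Since $p_0\in L^1(\Omega_T)$, dominated convergence yields
\begin{equation}\label{cell}
\mu\int_Y\nabla_y\bu_0:\nabla\bw\,dy=(\rho_0\ff-\nabla p_0)\cdot\bar\bw\qquad\text{in }\mathcal D'(\Omega_T),\quad\text{for all }\bw\in\mathcal W .
\end{equation}
By Lemma \ref{lem:W}, $\bar\bw$ can be any vector, so $\nabla p_0\in L^2(\Omega_T)^3$. As $p_0\in L^\infty((0,T),L^1(\Omega))$, we get $p_0\in L^2((0,T),H^1(\Omega))$. The inequality $\int_\Omega p_0^{8/3}\le\|p_0\|_{L^6}^2\|p_0\|_{L^1}^{2/3}$ then shows that $\rho_0\in L^{8\gamma/3}(\Omega_T)$.

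Again by Lemma \ref{lem:W}, at almost every $(t,x)$ the identity \eqref{cell} extends to all $\bw$ in the separable space
\[
\mathcal V=\{\bw\in H^1_{\rm per}(Y)^3:\ \dv\bw=0,\ \bw=0\text{ in }Y_s\}.
\]
Where $\rho_0>0$, the field $\bu_0(t,x,\cdot)$ itself belongs to $\mathcal V$. By uniqueness for the cell problem,
\[
\bu_0=\sum_{i=1}^3(\rho_0\ff-\nabla p_0)_i\,\bq_i\qquad\text{on }\{\rho_0>0\}\times Y .
\]
This proves (ii), with $p_1=\sum_i(\rho_0\ff-\nabla p_0)_i\,\pi_i$. In particular, $\rho_0\bar\bu_0=\rho_0K(\rho_0\ff-\nabla p_0)$ almost everywhere in $\Omega_T$. Thus \eqref{limmass} is the weak formulation of \eqref{pme} with zero boundary flux, which is (iii).
\end{proof}

\section{Optimality of the threshold}\label{sec:opt}

We first show that the convective term of the cell solution is in general not a gradient. The argument uses the classical limit of small obstacles, cf.\ \cite{All91}.

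\begin{lemma}\label{lem:ball}
If $Y_s$ is a ball of sufficiently small radius $r$ around the center $y_c$ of $Y$, then there is $\bw\in\mathcal W$ with $\int_Y\bq_3\otimes\bq_3:\nabla\bw\ne0$.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $r\to0$. By reflection symmetry, $\bar\bq_3=K_{33}e_3$. The field $\bw^r=\bq_3/K_{33}$ minimizes the Dirichlet integral among the elements of $\mathcal V$ with mean $e_3$. Compare it with
\[
e_3-\tfrac12\curl\Big(\vartheta\Big(\frac{y-y_c}r\Big)\,e_3\times(y-y_c)\Big),
\]
where $\vartheta\in C_c^\infty(\R^3)$ equals $1$ on the unit ball. With the Sobolev--Poincar\'e inequality we get
\[
\|\nabla\bw^r\|_{L^2(Y)}+\|\bw^r-e_3\|_{L^6(Y)}\le Cr^{1/2}.
\]
Hence a subsequence of $\bw^r(y_c+r\,\cdot)$ converges weakly in $H^1_{\rm loc}(\R^3)$, and strongly in $L^2_{\rm loc}$, to a field $\mathbf W$ with $\nabla\mathbf W\in L^2$ and $\mathbf W-e_3\in L^6$. This field vanishes on the unit ball. Outside the ball it solves the homogeneous Stokes equations, since compactly supported divergence-free test fields have mean zero. The exterior Stokes problem has only one solution in this class \cite[Chapter V]{Gal}, namely Stokes' flow past a sphere. This flow is axisymmetric and satisfies
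\[
\curl\mathbf W=-\frac32\,\frac{e_3\times y}{|y|^3},\qquad\mathbf W\cdot y=y_3\Big(1-\frac3{2|y|}+\frac1{2|y|^3}\Big).
\]
Our assumption passes to the limit and gives $\curl(\mathbf W\cdot\nabla\mathbf W)=0$ for $|y|>1$. However, $\mathbf W$ commutes with the rotation field $e_3\times y$, so
\[
\curl(\mathbf W\cdot\nabla\mathbf W)=\mathbf W\cdot\nabla\curl\mathbf W-\curl\mathbf W\cdot\nabla\mathbf W=\frac92\,\frac{\mathbf W\cdot y}{|y|^5}\,e_3\times y\not\equiv0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Regard $\re$ and $\ue$ as functions of $(t,y)$ with $y=x/\ep$. For $\gamma>2$ the proof of Proposition \ref{prop:energy} does not restrict $\lambda$. So $\re$ is bounded in $L^\infty((0,T),L^\gamma(Y))$ and $\ue$ is bounded in $L^2((0,T),H^1_{\rm per}(Y))^3$.

Suppose that (i) and (ii) hold along a subsequence. Periodicity and conservation of mass force $\rho_0=1$. Hence $\re\to1$ in $L^2((0,T)\times Y_f)$, and $\ue\rightharpoonup\bq_3$. By Jensen's inequality, $\int_{Y_f}p(\re)\ge|Y_f|\,p(1)$. Thus \eqref{energy} implies
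\[
\mu\int_0^T\!\!\int_Y|\nabla_y\ue|^2\le\int_0^T\!\!\int_Y\re\ue\cdot e_3\to TK_{33}=\mu T\int_Y|\nabla\bq_3|^2 .
\]
Therefore $\ue\to\bq_3$ strongly in $L^2((0,T),H^1_{\rm per}(Y))^3$. Consequently $\re\ue\otimes\ue\to\bq_3\otimes\bq_3$ in $L^1((0,T)\times Y)$.

Test \eqref{mom} with $\psi(t)\bw_\ep$, where $\bw\in\mathcal W$, $\psi\in C_c^\infty(0,T)$ and $\int\psi=1$. This gives
\[
\ep^{\lambda-1}\int_0^T\!\!\int_Y\psi\,\re\ue\otimes\ue:\nabla\bw=\int_0^T\!\!\int_Y\Big(\psi\,\Ss(\nabla_y\ue):\nabla\bw-\psi\,\re e_3\cdot\bw-\ep^\lambda\psi'\re\ue\cdot\bw\Big).
\]
The right-hand side tends to zero by the cell problem for $\bq_3$. Since $\ep^{\lambda-1}\ge1$, we obtain $\int_Y\bq_3\otimes\bq_3:\nabla\bw=0$ for all $\bw\in\mathcal W$. This contradicts Lemma \ref{lem:ball}.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:app}

\subsection{The divergence equation}

We use the following facts from \cite[Chapter III]{Gal}. On a bounded connected Lipschitz set $O$ there is a linear operator $\mathcal B_O$, the Bogovskii operator, with $\dv\mathcal B_Og=g$ for functions $g$ of mean zero. It is bounded from $L^q$ to $W_0^{1,q}$ and from $W_0^{1,q}$ to $W_0^{2,q}$ for $1<q<\infty$. Moreover, smooth compactly supported divergence-free fields are dense among the divergence-free fields in $H_0^1(O)^3$. On the torus we use $\nabla\Delta^{-1}$ in place of $\mathcal B_\Omega$. The next construction is a simple variant of the restriction operators in \cite{Tar,All89}.

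\begin{lemma}\label{lem:bog}
Let $3<q,r<\infty$. There is a linear map $\mathcal B_\ep$ from the cellwise constant functions on $\Omega$ to $W_0^{1,r}(\Oe)^3$ such that $\dv\mathcal B_\ep g=g-|\Omega|^{-1}\int_\Omega g$ in $\Oe$ and
\[
|\mathcal B_\ep g|+\ep[\nabla\mathcal B_\ep g]_r\le C\|g\|_{L^q(\Omega)},\qquad\|\mathcal B_\ep g\|_{L^6(\Omega)}\le C\|g\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
On each face $S$ of $Y$, with outer normal $n_S$, choose a smooth compactly supported function $b_S$ with integral $|Y_f|$. Use the same function on opposite faces. With the help of $\mathcal B_{Y_f}$ we find $\boldsymbol\Phi_S\in W^{1,r}(Y_f)^3\subset L^\infty(Y_f)^3$ with $\dv\boldsymbol\Phi_S=1$, whose trace is $b_Sn_S$ on $S$ and zero on the rest of $\partial Y_f$.

Let $\mathbf z=\mathcal B_\Omega(g-|\Omega|^{-1}\int_\Omega g)$, and let $F_{k,S}$ be the mean of $\mathbf z\cdot n_S$ over $\ep(k+S)$. Define
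\[
\mathcal B_\ep g(x)=\sum_SF_{k,S}\,\boldsymbol\Phi_S\Big(\frac x\ep-k\Big)\qquad\text{on }\ep(k+Y_f).
\]
The traces match across the faces and vanish on $\partial\Oe$. The divergence is $\ep^{-1}\sum_SF_{k,S}$, which is the mean of $\dv\mathbf z$ over the cell. The first estimate follows from $\|\mathbf z\|_{L^\infty}\le C\|g\|_{L^q}$. For the second, the trace inequality gives $|\mathcal B_\ep g|\le C([\mathbf z]_6+\ep[\nabla\mathbf z]_2)$. Cellwise constant functions satisfy $\ep\|\cdot\|_{L^6}\le\|\cdot\|_{L^2}$. Hence $\|\mathcal B_\ep g\|_{L^6}\le C\|\mathbf z\|_{H^1}\le C\|g\|_{L^2}$.
\end{proof}

\begin{lemma}\label{lem:W}
For each $\mathbf e\in\R^3$ there is $\bw\in\mathcal W$ with $\bar\bw=\mathbf e$ and $\|\bw\|_{C^1}\le C|\mathbf e|$. Moreover, $\mathcal W$ is dense in $\mathcal V$.
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty(Y)$ equal $1$ near $\overline{Y_s}$. The field $\bw=\mathbf e-\frac12\curl(\vartheta\,\mathbf e\times y)$, extended periodically, proves the first claim. Now let $\bw\in\mathcal V$, and let $O\Subset Y_f$ be a connected open Lipschitz set containing $\supp\nabla\vartheta$. The field $\bw_1=\vartheta\bw-\mathcal B_O(\bw\cdot\nabla\vartheta)\in H_0^1(Y_f)^3$ is divergence-free, so it is a limit of elements of $\mathcal W$. The field $\bw-\bw_1$ vanishes near $\overline{Y_s}$ and can be mollified.
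\end{proof}

\subsection{Potential estimates}

The following inequalities are classical. We include the short proof.

\begin{lemma}\label{lem:pot}
Let $G(y)=(\ell^2+|y|^2)^{-1/2}$ with $\ell\ge0$, and let $0\le P\in L^1(\R^3)$ vanish outside $B$. With constants independent of $\ell$:
\begin{itemize}
\item[(i)] $\int P\varphi\;G*(P\varphi)\le\int P\varphi^2\;G*P$ for measurable $\varphi\ge0$;
\item[(ii)] $\|G^2*P\|_{L^2(\R^3)}^2\le C\int P\;G*P$;
\item[(iii)] $\int_BPw^2\le C\big(\sup_B|\cdot|^{-1}*P\big)\|w\|_{H^1(B)}^2$ for $w\in H^1(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $2\varphi(y)\varphi(y')\le\varphi(y)^2+\varphi(y')^2$ and the symmetry of $G$. We have $|\cdot|^{-2}*|\cdot|^{-2}=C|\cdot|^{-1}$, and $\|G^2\|_{L^2}^2=C/\ell$ for $\ell>0$. Hence $G^2*G^2\le CG$, which gives (ii).

For (iii) we may assume, by truncation, that $w$ is bounded. On $B$ we have $|w|\le C|\cdot|^{-2}*(\one_B(|w|+|\nabla w|))$. Using (ii) and (i) with $\ell=0$, we find
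\[
\int_BPw^2\le C\|w\|_{H^1}\big\||\cdot|^{-2}*(P|w|)\big\|_{L^2}\le C\|w\|_{H^1}\Big(\sup_B|\cdot|^{-1}*P\Big)^{1/2}\Big(\int_BPw^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{All89} G. Allaire. Homogenization of the Stokes flow in a connected porous medium. \emph{Asymptotic Anal.} 2 (1989), 203--222.

\bibitem{All91} G. Allaire. Continuity of the Darcy's law in the low-volume fraction limit. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 18 (1991), 475--499.

\bibitem{All92} G. Allaire. Homogenization and two-scale convergence. \emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.

\bibitem{BN} J. B\v rezina and A. Novotn\'y. On weak solutions of steady Navier--Stokes equations for monatomic gas. \emph{Comment. Math. Univ. Carolin.} 49 (2008), 611--632.

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

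\bibitem{FNT} E. Feireisl, A. Novotn\'y and T. Takahashi. Homogenization and singular limits for the complete Navier--Stokes--Fourier system. \emph{J. Math. Pures Appl.} 94 (2010), 33--57.

\bibitem{FGS} J. Frehse, S. Goj and M. Steinhauer. $L^p$-estimates for the Navier--Stokes equations for steady compressible flow. \emph{Manuscripta Math.} 116 (2005), 265--275.

\bibitem{GBNN} M. Gahn, K. Bhandari, \v S. Ne\v casov\'a and M. Neuss-Radu. Homogenization of the compressible Navier--Stokes equations via two-scale convergence in perforated domains. arXiv:2606.19872, 2026.

\bibitem{Gal} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}. 2nd ed., Springer, 2011.

\bibitem{HKS} R. M. H\"ofer, K. Kowalczyk and S. Schwarzacher. Darcy's law as low Mach and homogenization limit of a compressible fluid in perforated domains. \emph{Math. Models Methods Appl. Sci.} 31 (2021); arXiv:2007.09031.

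\bibitem{HNO} R. M. H\"ofer, \v S. Ne\v casov\'a and F. Oschmann. Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 43 (2026); arXiv:2403.12616.

\bibitem{HPZ} G. Hong, H. Peng and C. Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843, 2026.

\bibitem{Lio} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}. Oxford University Press, 1998.

\bibitem{LZ} Y. Liu and P. Zhang. Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830, 2026.

\bibitem{MPM} E. Maru\v si\'c-Paloka and A. Mikeli\'c. The derivation of a nonlinear filtration law including the inertia effects via homogenization. \emph{Nonlinear Anal.} 42 (2000), 97--137.

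\bibitem{Mas} N. Masmoudi. Homogenization of the compressible Navier--Stokes equations in a porous medium. \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 885--906.

\bibitem{Mik} A. Mikeli\'c. Homogenization of nonstationary Navier--Stokes equations in a domain with a grained boundary. \emph{Ann. Mat. Pura Appl.} 158 (1991), 167--179.

\bibitem{Ngu} G. Nguetseng. A general convergence result for a functional related to the theory of homogenization. \emph{SIAM J. Math. Anal.} 20 (1989), 608--623.

\bibitem{NS} A. Novotn\'y and I. Stra\v skraba. \emph{Introduction to the Mathematical Theory of Compressible Flow}. Oxford University Press, 2004.

\bibitem{PS} P. I. Plotnikov and J. Soko\l owski. Concentrations of stationary solutions to compressible Navier--Stokes equations. \emph{Comm. Math. Phys.} 258 (2005), 567--608.

\bibitem{PW1} P. I. Plotnikov and W. Weigant. Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$. \emph{J. Math. Pures Appl.} 104 (2015); arXiv:1312.5829.

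\bibitem{PW2} P. I. Plotnikov and W. Weigant. Isothermal Navier--Stokes equations and Radon transform. \emph{SIAM J. Math. Anal.} 47 (2015); arXiv:1407.2743.

\bibitem{Tar} L. Tartar. Incompressible fluid flow in a porous medium: convergence of the homogenization process. Appendix to E. S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Springer, 1980.

\end{thebibliography}
\end{document}
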